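\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\Ea}{E_{\al}}
\newcommand{\ua}{u_{\al}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rat}{\mathrm{Rat}_2}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[The sharp gap for $\al$-harmonic maps]{The sharp energy gap
for $\al$-harmonic maps \\ between two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

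\begin{abstract}
We compute the first correction to the energy identity for an arbitrary
bubbling sequence of $\al$-harmonic maps from $S^2$ to $S^2$. In every degree
$d$, the lowest Dirichlet energy at which bubbling occurs is
$4\pi(|d|+2)+(8\pi+o(1))(\al-1)$, and we find the corresponding threshold for
the $\al$-energy up to $O(\al-1)$. This gives the sharp form of the gap theorems
of Lamm, Malchiodi and Micallef in degrees $0$ and $\pm1$. We also prove
uniqueness up to isometries below the threshold in degree $\pm2$, and show that
it fails in all higher degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^2\subset\R^3$ be the unit sphere. A map $u\colon S^2\to S^2$ has
\emph{energy density} $e(u)=\frac12|du|^2$ and \emph{Dirichlet energy}
\[
E(u)=\int_{S^2}e(u)\,dA .
\]
The critical points of $E$ are the rational functions of $z$ or of $\bar z$,
and those of degree $d$ have energy $4\pi|d|$. Sacks and Uhlenbeck \cite{su}
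overcame the lack of compactness of $E$ by passing to the functionals
\[
\Ea(u)=\frac12\int_{S^2}(2+|du|^2)^{\al}\,dA,\qquad \al>1,
\]
whose critical points are smooth and are called \emph{$\al$-harmonic maps}.
Lamm, Malchiodi and Micallef discovered that at low energy there are far fewer
of these than there are harmonic maps.

\begin{theorem}[\cite{lmm1,lmm2}]\label{t:lmm}
For each $\eta>0$ there is $\overline\al>1$ such that the following hold for
$1<\al\leqslant\overline\al$.
\begin{enumerate}
\item[(i)] An $\al$-harmonic map of degree $0$ with $E(u)\leqslant8\pi-\eta$ is
constant.
\item[(ii)] An $\al$-harmonic map of degree $\pm1$ with
$\Ea(u)\leqslant8^\al2\pi-\eta$ is an isometry.
\end{enumerate}
\end{theorem}

It is shown in \cite{lmm2} that $8\pi$ cannot be replaced by a larger constant
in (i), and the analogous statement is expected there for (ii). That paper also
asks whether the energies in degree zero can tend to $8\pi$ from below, and
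reports preliminary numerical evidence that they can.

Versions of Theorem \ref{t:lmm} for other approximations of $E$ were obtained in
\cite{hlm,gi}. For domains of positive genus, Sharp \cite{sh} determined the
scale and the position of a single bubble of degree one. Recently Gao and Zhu
\cite{gz} proved that $\al$-harmonic diffeomorphisms of $S^2$ are isometries for
all $\al>1$. They also proved a rigidity theorem under a Morse index bound for
maps into $S^n$, $n\geqslant3$, whose sharpness they deduced from an analysis of
the minimizers of degree two.

Our main result moves the thresholds of Theorem \ref{t:lmm} past $8\pi$ and
$8^\al2\pi$, by the optimal amount, and applies in every degree.

\begin{theorem}\label{t:gap}
For each $d\in\Z$ there is $C>0$, and for each $\eta>0$ there is
$\overline\al=\overline\al(d,\eta)>1$, with the following property. Let
$1<\al\leqslant\overline\al$ and let $u$ be an $\al$-harmonic map of degree $d$
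which satisfies at least one of the inequalities
\begin{align}
E(u)&\leqslant4\pi(|d|+2)+(8\pi-\eta)(\al-1),\label{hypE}\\
\Ea(u)&\leqslant(2|d|+6)^\al2\pi+8\pi(\al-1)\log\frac1{\al-1}-C(\al-1).
\label{hypEa}
\end{align}
Then $\max e(u)\leqslant C$. Moreover:
\begin{enumerate}
\item[(i)] if $d=0$, then $u$ is constant;
\item[(ii)] if $d=\pm1$, then $u$ is an isometry;
\item[(iii)] if $d=\pm2$, then $u=R\circ q_\al\circ R'$ with $R,R'\in O(3)$.
Here $q_\al$ is a fixed minimizer of $\Ea$ in degree two, and in stereographic
coordinates $q_\al(cz)=c^2q_\al(z)$ whenever $|c|=1$.
\end{enumerate}
\end{theorem}

Both thresholds are optimal, and so is the range of degrees in which uniqueness
holds.

\begin{theorem}\label{t:optimal}
For each $d\in\Z$ there are $\al$-harmonic maps $\ua$ of degree $d$ such that,
as $\al\searrow1$, we have $\max e(\ua)\to\infty$ and
\begin{align*}
E(\ua)&=4\pi(|d|+2)+8\pi(\al-1)+o(\al-1),\\
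\Ea(\ua)&=(2|d|+6)^\al2\pi+8\pi(\al-1)\log\frac1{\al-1}+O(\al-1).
\end{align*}
If $|d|\geqslant3$ and $\al$ is close to $1$, there are two $\al$-harmonic maps
of degree $d$ which satisfy \eqref{hypE} and \eqref{hypEa} and are not related
by isometries of the domain and the target.
\end{theorem}

The proof in \cite{lmm2} rests on the energy identity of Li and Zhu \cite{lz},
which gives the limit of the energies. We need the next term.

\begin{theorem}\label{t:exp}
Let $u_k$ be $\al_k$-harmonic maps of degree $d$, with $\ep_k=\al_k-1\searrow0$
and $\sup_kE(u_k)<\infty$. Along a subsequence, either $u_k$ converges smoothly,
or the following holds. Let $d_v$ and $r_{v,k}$ be the degrees and the scales of
the components of the limiting bubble tree, the weak limit having scale $1$, and
let $N=\sum_v|d_v|$. Then both positive and negative degrees occur, so that
$N\geqslant|d|+2$, and
\begin{align}
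E(u_k)&=4\pi N+8\pi\kappa\,\ep_k+o(\ep_k),\label{expE}\\
E_{\al_k}(u_k)&=4\pi(N+1)+8\pi\ep_k\sum_v|d_v|\log\frac1{r_{v,k}}+O(\ep_k),
\label{expEa}\\
\sum_v|d_v|\log\frac1{r_{v,k}}&\geqslant\log\frac1{\ep_k}-O(1).\label{scales}
\end{align}
Here $\kappa\geqslant1$ is a rational number, given in terms of the tree by
\eqref{kappa}.
\end{theorem}

Since $E(u)\geqslant4\pi|\deg u|$ for all maps, it follows that no limiting value
of the Dirichlet energy is ever approached from below. In particular the question
in \cite{lmm2} has a negative answer.

The main point is that the Hopf differential, divided by $\al-1$, is asymptotic on
each neck to an explicit positive multiple of $dz^2/z^2$. This prescribes the
product of the holomorphic and antiholomorphic derivatives of $u_k$, and allows us
to follow both through the tree. The interaction of holomorphic and
antiholomorphic bubbles was studied for almost harmonic maps by Topping \cite{to};
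see also \cite{ru}. For harmonic maps, regions made up of necks and constant
components were analysed by Yin \cite{yin}.

As in Theorem \ref{t:lmm}, the number $\overline\al$ comes from a compactness
argument. We do not know whether $\deg u=\pm1$ and $\Ea(u)\leqslant8^\al2\pi$
force an $\al$-harmonic map to be an isometry for \emph{all} $\al>1$.

\section{Proof of Theorem \ref{t:exp}}

\subsection{The equations and a gradient bound}
Throughout, $\ep=\al-1$, $e=e(u)$ and $w=(1+e)^\ep$. We work in conformal
coordinates $z$, in which the metric is $\la|dz|^2$, and $\nabla,\Delta$ are the
Euclidean operators. The Euler--Lagrange equation and the size of its right side
are
\begin{equation}\label{EL}
\begin{gathered}
\Delta u+|\nabla u|^2u=-\nabla\log w\cdot\nabla u,\\
|\nabla\log w||\nabla u|\leqslant
\ep\big(2|\nabla^2u|+|\nabla\log\la||\nabla u|\big).
\end{gathered}
\end{equation}
We use the small energy estimate of \cite[Section 3]{su}, which depends only on
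\eqref{EL}. If $D'\Subset D$ are discs, $|\nabla\log\la|$ is bounded on $D$, and
$\ep$ and $\|\nabla u\|_{L^2(D)}$ are small, then
\begin{equation}\label{reg}
\|\nabla u\|_{W^{1,4}(D')}\leqslant C\|\nabla u\|_{L^2(D)} .
\end{equation}

There are two standard conservation laws. First, the form $w\,u\times{*du}$ is
closed on $S^2$, so that
\begin{equation}\label{flux}
\int_\gamma w\,u\times{*du}=0\qquad\text{for every closed curve }\gamma .
\end{equation}
Second, the stress-energy tensor $T=\al w\,u^*g_{S^2}-((1+e)^\al-1)g_{S^2}$ is
divergence free. We write it as $T=\ep(Q\,dz^2+\bar Q\,d\bar z^2+G\,g_{S^2})$,
where
\[
Q=\frac{\al w}{\ep}\,u_z\cdot u_z,\qquad
G=\al\int_0^es(1+s)^{\ep-1}\,ds .
\]
Then
\begin{equation}\label{dbarQ}
2Q_{\bar z}=-\la G_z,\qquad e-\log(1+e)\leqslant G\leqslant\al we,\qquad
|\nabla G|\leqslant\al w|\nabla e| .
\end{equation}

From now on $z$ is a stereographic coordinate, so $\la=4(1+|z|^2)^{-2}$. We begin
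with a three circles lemma, of a kind familiar from \cite{qt}. For $z_0$ in a
fixed bounded set write $z=z_0+\exp(t+i\theta)$, and let $\cE_j$ be the Dirichlet
energy of $u$ on $\{j\leqslant t\leqslant j+1\}$. The logarithm of the conformal
factor in the coordinates $(t,\theta)$ has bounded gradient.

\begin{lemma}\label{l:decay}
There is $\delta_0>0$ such that, if $\ep\leqslant\delta_0$ and
$\cE_j\leqslant\delta_0$ for $j_0\leqslant j\leqslant j_1$, then
$\cE_j\leqslant\delta_0(2^{j_0-j}+2^{j-j_1})$ for these $j$.
\end{lemma}

\begin{proof}
By the discrete maximum principle it suffices to show that
$\cE_{j-1}+\cE_{j+1}\geqslant\frac52\cE_j$ for $j_0<j<j_1$. If this fails for
every $\delta_0$, then after translating $t$ we find solutions $u_k$ with
$\ep_k\to0$, $s_k^2:=\cE_0\to0$ and $\cE_{-1}+\cE_1<\frac52s_k^2$. We may assume
that $u_k(0,0)\to y$. By \eqref{reg}, a subsequence of $h_k=(u_k-u_k(0,0))/s_k$
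converges in $C^1_{\rm loc}((-1,2)\times S^1)$ to a harmonic function $h$ with
values in $y^\perp$. It has $\cE_0=1$ and $\cE_{-1}+\cE_1\leqslant\frac52$.

Let $\la_k$ be the conformal factor at $(0,0)$ and $W_k=(1+s_k^2/\la_k)^{\ep_k}$.
Then $w_k/W_k$ is locally bounded, and tends to $1$ wherever $\nabla h\neq0$.
Dividing \eqref{flux} by $s_kW_k$ gives $\int h_t\,d\theta=0$. The Fourier series
of $h$ therefore has no term linear in $t$, and
$\int|\nabla h|^2d\theta=\sum_{n\ne0}c_n\exp(2nt)$ with $c_n\geqslant0$. Hence
$\cE_{-1}+\cE_1\geqslant2\cosh2>\frac52$, a contradiction.
\end{proof}

We combine this with the Pohozaev identity; compare \cite{lw}.

\begin{lemma}\label{l:poly}
If $E(u)\leqslant\Lambda$ and $\ep$ is small, then
$\max e\leqslant\ep^{-C(\Lambda)}$. In particular $w=1+O(\ep|\log\ep|)$ uniformly.
\end{lemma}

\begin{proof}
Let $\max e=\rho^{-2}$ be attained at $z=0$, and let $W=\max w$. We may assume
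that $\rho$ is small. By \eqref{reg} at scale $\rho$ we have
$e\geqslant\frac12\rho^{-2}$ for $|z|\leqslant c\rho$, and so
$\int_{|z|\leqslant\rho}G\,dA\geqslant cW$. Take $z_0=0$. The conformal field
$\partial_t$ has divergence $2\cos r$, where $r$ is the spherical distance from
$0$. For $\log\rho\leqslant t\leqslant0$ the divergence theorem gives
\[
\al W\int|u_t|^2\,d\theta\geqslant\int T(\partial_t,\partial_t)\,d\theta
=2\ep\int_{|z|<\exp t}G\cos r\,dA\geqslant c\,\ep W .
\]
Thus $\cE_j\geqslant c\ep$ for $\log\rho\leqslant j\leqslant-1$. At most
$\Lambda/\delta_0$ of these numbers exceed $\delta_0$. By Lemma \ref{l:decay},
each run of the remaining indices has length at most $C|\log\ep|$. Hence
$|\log\rho|\leqslant C(\Lambda)|\log\ep|$.
\end{proof}

For later use we note that any map with bounded Dirichlet energy and
$\max e\leqslant\ep^{-C}$ satisfies
\begin{equation}\label{EaS}
\Ea(u)=2^\ep\!\int_{S^2}(1+e)w\,dA=4\pi+E(u)+\ep S(u)+O(\ep),
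\end{equation}
where
\[
S(u):=\int_{S^2}(1+e)\log(1+e)\,dA .
\]

\subsection{The bubble tree}
Let $u_k$ be as in Theorem \ref{t:exp}. We pass to subsequences freely and usually
omit the index $k$. Constants may depend on the sequence but not on $k$, and
$A\asymp B$ means $C^{-1}B\leqslant A\leqslant CB$ for large $k$. If $\max e$ is
bounded, then \eqref{reg} and Schauder estimates give smooth convergence. We
therefore assume that $\max e\to\infty$, and choose $z$ so that $\infty$ is not a
concentration point.

The standard bubble tree construction \cite{su,dt,pa} gives a finite rooted tree
with at least one edge. Each vertex $v$ has centres $c_v\in\C$ and scales $r_v$,
depending on $k$, and a harmonic map $\om_v\colon\Ch\to S^2$ of degree $d_v$. The
root has $c_v=0$ and $r_v=1$. Every other vertex $v$ has a parent $v^-$, and we
label by $v$ the edge between them. The following hold.
\begin{enumerate}
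\item[(T1)] $L_v:=\log(r_{v^-}/r_v)\to\infty$ and
$(c_v-c_{v^-})/r_{v^-}\to p_v\in\C$. Distinct children of a vertex give distinct
points. The \emph{nodes} of $v$ are the points $p_x$ for the children $x$ of $v$,
together with $\infty$ if $v$ is not the root. They correspond to the edges at
$v$. Let $\Sigma_v$ be their complement in $\Ch$.
\item[(T2)] In the coordinate $\zeta=(z-c_v)/r_v$ we have $u\to\om_v$ in
$C^1_{\rm loc}(\Sigma_v)$, with local $W^{2,4}$ bounds. The map $\om_v$ may be
constant, but only if $v$ has children.
\item[(T3)] The largest energy of a dyadic annulus in the \emph{neck}
\[
A_v(R)=\{Rr_v\leqslant|z-c_v|\leqslant r_{v^-}/R\}
\]
tends to $0$ as $k\to\infty$ and then $R\to\infty$.
\end{enumerate}
This uses only \eqref{reg} and the bound on $E$. One takes a maximal family of
inequivalent rescalings with nonconstant limits, and adds the root and the
rescalings $(c_v,|c_v-c_x|+r_v+r_x)$, discarding repetitions. A failure of (T2) or
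(T3) would produce a further bubble.

The complement of the necks consists of one region $K_v(R)$ for each vertex. In
the coordinate $\zeta$ these regions exhaust $\Sigma_v$ as $R\to\infty$. We call
$v$ \emph{holomorphic}, \emph{antiholomorphic} or \emph{constant} according as
$d_v>0$, $d_v<0$ or $d_v=0$. For an edge $v$ let $M_v\geqslant1$ be the sum of
$|d_x|$ over $v$ and all its descendants. We write $M_p=M_v$ for both nodes $p$
corresponding to this edge. Note that
\begin{equation}\label{ML}
\sum_vM_vL_v=\sum_v|d_v|\log\frac1{r_v}.
\end{equation}

Fix a large $R_0$. By Lemma \ref{l:decay} and \eqref{reg}, on a unit piece of the
cylinder $A_v(R_0)$ at distance $s$ from its ends we have, in cylindrical
coordinates,
\begin{equation}\label{neck}
\|\nabla u\|_{W^{1,4}}\leqslant C\,2^{-s/2}.
\end{equation}
Thus the energy and the oscillation of $u$ on $A_v(R)$ tend to $0$ as $k\to\infty$
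and then $R\to\infty$. In particular $E(u)\to4\pi N$ and $d=\sum d_v$. Up to this
point we have recovered the conclusions of \cite{lz}.

We measure lengths by the $1$-Lipschitz function
\[
\vr(z)=\min_v(r_v+|z-c_v|),\qquad\text{and put}\qquad
\varphi=\vr|\nabla u|+\vr^2|\nabla^2u| .
\]
We have $\vr\asymp r_v$ for $\zeta$ in a compact subset of $\Sigma_v\cap\C$,
$\vr\asymp|z-c_v|$ on $A_v(R_0)$, and $\vr\asymp|z|$ near $\infty$. Both
$\vr|\nabla u|$ and $\vr|\nabla\log\la|$ are bounded. Cover $\C$, with bounded
overlap, by discs $B_i=B(\xi_i,\vr(\xi_i)/2)$, and let $\varphi_i^4$ be the mean of
$\varphi^4$ on $B_i$. The $\varphi_i$ decay geometrically into the necks by
\eqref{neck}, and towards $\infty$ by (T2). Hence
\begin{equation}\label{sum}
\sum_i\varphi_i\leqslant C,\qquad
\int_\C\frac{\varphi(\xi)\,d^2\xi}{\vr(\xi)^{j}|z-\xi|}\leqslant C\vr(z)^{1-j}
\quad(j=1,2).
\end{equation}
Indeed, by H\"older's inequality $B_i$ contributes at most
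$C\varphi_i\vr(\xi_i)^{2-j}/(\vr(\xi_i)+|z-\xi_i|)$ to the integral, and
$\vr(z)\leqslant\vr(\xi_i)+|z-\xi_i|$.

\subsection{The Hopf differential}

\begin{lemma}\label{l:hopf}
We have $|Q|\leqslant C\vr^{-2}$, and $Q\,dz^2$ is uniformly bounded near $\infty$.
For each edge $v$,
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\ \sup_{A_v(R)}
\big|(z-c_v)^2Q-2M_v\big|=0 .
\]
\end{lemma}

\begin{proof}
Fix $z$, and let $\chi$ be a standard cut-off function supported in
$B=B(z,\vr(z)/2)$ and equal to $1$ on $B(z,\vr(z)/4)$. Since $Q$ vanishes at
infinity, the Cauchy--Pompeiu formula, \eqref{dbarQ} and an integration by parts
give
\[
2\pi Q(z)=-\int\frac{\la\,(\chi G)_\xi}{z-\xi}\,d^2\xi
+\int(1-\chi)\left(\frac1{(z-\xi)^2}+\frac{(\log\la)_\xi}{z-\xi}\right)G\,dA(\xi).
\]
By Lemma \ref{l:poly}, $\la|\nabla(\chi G)|\leqslant C\varphi\vr^{-3}$. So the first
integral is at most $C\vr(z)^{-2}$ times the $L^4$ mean of $\varphi$ on $B$. For
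bounded $z$ the second is at most $C\vr(z)^{-2}$. The same formula in the
coordinate $1/z$, with a cut-off of fixed size, gives the bound near $\infty$.

Now let $z=z_k$ satisfy $r_v\ll|z-c_v|\ll r_{v^-}$, and multiply the formula by
$(z-c_v)^2$. The first term tends to $0$ by \eqref{neck}, and the term containing
$\log\la$ is $O(|z-c_v|)$. For fixed $R$, the remaining kernel
$(1-\chi)(z-c_v)^2/(z-\xi)^2$ is bounded independently of $R$. It tends uniformly to
$1$ on the disc enclosed by $A_v(R)$, and to $0$ on the exterior of $A_v(R)$. The
area of that disc tends to zero, so by \eqref{dbarQ} and Lemma \ref{l:poly} the
integrals of $G$ and of $e$ over it differ by $o(1)$. As $k\to\infty$ and then
$R\to\infty$, the mass of $G\,dA$ on the disc therefore tends to $4\pi M_v$, while
its mass on $A_v(R)$ tends to $0$. Hence $(z-c_v)^2Q(z)\to2M_v$.
\end{proof}

Where $u$ takes values in a hemisphere, we represent it by a complex function $U$
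in an oriented stereographic chart centred at the pole of the hemisphere. We
normalize the chart so that the metric is $\sigma^2|dU|^2$ with
$\sigma=(1+|U|^2/4)^{-1}$. We write $\bar U_z$ for $\partial_z\bar U$. The functions
$a=\sigma|U_z|$ and $b=\sigma|\bar U_z|$ do not depend on the chart. If $J$ is the
Jacobian of $u$, then
\begin{equation}\label{ab}
\la e=a^2+b^2,\qquad\la J=a^2-b^2,\qquad\al w\sigma^2U_z\bar U_z=\ep Q .
\end{equation}
By Lemma \ref{l:hopf}, after increasing $R_0$,
\begin{equation}\label{product}
\vr^2ab\leqslant C\ep\ \text{ everywhere},\qquad
\vr^2ab\asymp\ep\ \text{ on each }A_v(R_0).
\end{equation}
Equation \eqref{EL} becomes
\begin{equation}\label{ELU}
U_{z\bar z}=\tfrac12\sigma\bar UU_{\bar z}U_z+Y,\qquad
|Y|\leqslant C\ep\varphi\vr^{-2}.
\end{equation}
Thus $U_{\zeta\bar\zeta}=O(\ep)$ in $L^4_{\rm loc}(\Sigma_v)$, and the
Cauchy--Pompeiu formula gives the following fact. (Near the point $\infty$ of the
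root, use the coordinate $1/\zeta$.)
\begin{enumerate}
\item[(P)] On a disc $D\Subset\Sigma_v$ which is mapped into a hemisphere, $U_\zeta$
and $\bar U_\zeta$ differ by $O(\ep)$ from the Cauchy integrals of their boundary
values.
\end{enumerate}

\subsection{The shape of the necks}

\begin{proposition}\label{p:shape}
There are numbers $\mu_v=\mu_{v,k}>0$ for the vertices and integers $n_v\neq0$ for
the edges such that, for a fixed large $R_1$,
\begin{equation}\label{shape}
\vr a\asymp\mu_v\Big(\frac{|z-c_v|}{r_v}\Big)^{n_v}\ \text{ on }A_v(R_1),\qquad
\mu_{v^-}\asymp\mu_v\exp(n_vL_v).
\end{equation}
At the nodes of $v$ put $\nu_p=n_x$ if $p=p_x$, and $\nu_p=-n_v$ if $p=\infty$.
\begin{enumerate}
\item[(i)] If $v$ is holomorphic, then $\mu_v=1$ and $\nu_p=m_p$. If $v$ is
antiholomorphic, then $\mu_v=\ep$ and $\nu_p=-m_p$. Here $m_p\geqslant1$ is the
multiplicity with which $\om_v$ takes its value at $p$.
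\item[(ii)] If $v$ is constant and the chart is centred at $\om_v$, there are
rational functions $f,g$, with poles only at nodes, such that locally uniformly on
$\Sigma_v$
\[
\mu_v^{-1}U_\zeta\,d\zeta\to df,\qquad\ep^{-1}\mu_v\bar U_\zeta\,d\zeta\to dg .
\]
In a coordinate $s$ vanishing at a node $p$, the forms $df$ and $dg$ have orders
$\nu_p-1$ and $-\nu_p-1$, and $df\,dg=(2M_p+O(s))\,ds^2/s^2$.
\item[(iii)] For every $v$ and every fixed large $R$,
\[
\int_{K_v(R)}a^2\,d^2z=O(\mu_v^2),\qquad\int_{K_v(R)}b^2\,d^2z=O(\ep^2\mu_v^{-2}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: comparison with a holomorphic function.} Remove from $\Ch$ the
closures of the regions $K_v(R)$ of the nonconstant vertices, and let $\Omega$ be a
component of what remains. It is the complement of a fixed number of disjoint round
discs, and each boundary circle is an end of a neck. Given $\delta>0$, for $R$ large
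and then $k$ large, we have $\vr|\nabla u|\leqslant\delta$ on $\Omega$, and
$u(\Omega)$ lies within $\delta$ of a fixed point. We centre the chart there.

Let $\mathcal C\psi(z)=\frac1\pi\int_\Omega\psi(\xi)(z-\xi)^{-1}d^2\xi$. As in the
similarity principle, set
\[
\beta=\mathcal C\big(\tfrac12\sigma\bar UU_{\bar z}\big),\qquad
F=\exp(-\beta)U_z-\mathcal C\big(\exp(-\beta)Y\big).
\]
By \eqref{ELU} and \eqref{sum}, $F$ is holomorphic in $\Omega$, continuous up to the
boundary, and
\begin{equation}\label{F}
|\beta|\leqslant C,\qquad|F-\exp(-\beta)U_z|\leqslant C\ep/\vr ,
\end{equation}
with $C$ independent of $R$. (If $\infty\in\Omega$, then $F$ vanishes there.) On the
necks in $\Omega$, \eqref{product} gives $\vr a\geqslant c\ep/\delta$. We may thus
fix $R$ so large that
\begin{equation}\label{Fneck}
\Big|\frac{F\exp\beta}{U_z}-1\Big|\leqslant\frac12\qquad
\text{on the necks in }\Omega .
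\end{equation}

\emph{Step 2: comparison with a rational function.} Let $\Gamma$ be a boundary
circle of $\Omega$, adjacent to $K_v(R)$. For $R$ large, one of $U_\zeta$ and
$\bar U_\zeta$ converges on $\Gamma$ to a function without zeros. By \eqref{ab} and
Lemma \ref{l:hopf}, in either case a continuous branch of $\log U_z$ has bounded
oscillation along one turn of $\Gamma$. By \eqref{Fneck} the same holds for
$\log F$. In particular the winding numbers of $F$ on the boundary circles are
bounded, and hence so is its number of zeros.

Let $P$ be a rational function with the same zeros as $F$ in $\Omega$ and the same
winding numbers, whose other zeros and poles lie at the centres of the complementary
discs. (The centre of a disc containing $\infty$ is taken to be $\infty$.) It exists
because the prescribed divisor has degree zero, by the argument principle. Its degree
is bounded, and $F=P\exp H$ with $H$ holomorphic in $\Omega$.

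There are no zeros of $F$ on the necks. Hence the distance from $\Gamma$ to the zeros
and poles of $P$ is at least half the radius of $\Gamma$. So $\log P$, and with it
$H$, has bounded oscillation along $\Gamma$. Thus $H(\partial\Omega)$ is covered by
discs of bounded radius, one for each circle. By the argument principle these discs
also cover the connected set $H(\Omega)$, which therefore has bounded diameter. After
multiplying $P$ by a constant we have
\begin{equation}\label{FP}
|F|\asymp|P|\quad\text{on }\Omega .
\end{equation}
Since $P$ has bounded degree and no zeros or poles in a neck $A_v(R)$ of $\Omega$, its
modulus is comparable on $A_v(2R)$ to a multiple of $|z-c_v|^{n_v-1}$. The integer
$n_v$ is bounded, and we may take it independent of $k$. Set $R_1=2R$.

\emph{Step 3: nonconstant vertices.} Define $\mu_v$ as in (i). By (T2) and
\eqref{product}, $\vr a\asymp\mu_v$ at the adjacent ends of the necks. Letting
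$k\to\infty$ in the power law for $a$, or for $b$, identifies $\nu_p$ with $\pm m_p$.
If $v$ is holomorphic, then $\bar U_\zeta=O(\ep)$ on every small circle which avoids
the branch points of $\om_v$, by Lemma \ref{l:hopf}. By (P) the same bound holds
locally uniformly on $\Sigma_v$. This gives (iii). The antiholomorphic case is
symmetric.

\emph{Step 4: constant vertices.} Let $K_v(R)\subset\Omega$. In the coordinate
$\zeta$ the poles of $P$ tend to nodes of $v$. By factorizing $P$ we can choose
$\mu_v$ so that $r_vP(c_v+r_v\zeta)/\mu_v$ converges locally uniformly on
$\Sigma_v\cap\C$ to a rational function $P_\infty\not\equiv0$. At the adjacent ends of
the necks we then have $\vr a\asymp\mu_v$ and $\vr b\asymp\ep/\mu_v$. With Steps 2 and
3 this proves \eqref{shape}. As $\om_v$ is constant, it also shows that
\[
\mu^*:=\max(\mu_v,\ep/\mu_v)\to0 .
\]

By \eqref{F}, \eqref{FP} and (P), $\mu_v^{-1}U_\zeta\,d\zeta$ converges to a holomorphic
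form $f'd\zeta$ on $\Sigma_v$, with $|f'|$ comparable to $|P_\infty|$. By Lemma
\ref{l:hopf}, $\ep^{-1}\mu_v\bar U_\zeta$ is bounded on circles which avoid the zeros of
$f'$. By (P), $\ep^{-1}\mu_v\bar U_\zeta\,d\zeta$ then converges to a holomorphic form
$g'd\zeta$ on $\Sigma_v$. The orders of the two forms at the nodes, and the leading
term of their product, follow from \eqref{shape}, \eqref{ab} and Lemma \ref{l:hopf}.

It remains to show that the forms have no residues. Let $\gamma$ be a small circle
about a node. On $\gamma$ we have $|\nabla_\zeta u|\asymp\mu^*$, so
$\max_\gamma w/\min_\gamma w=1+O(\ep)$. By \eqref{flux},
\[
\int_\gamma(du\pm u\times{*du})=O(\ep\mu^*)=o\big(\min(\mu_v,\ep/\mu_v)\big).
\]
The two integrands are the images of $2U_\zeta\,d\zeta$ and
$2U_{\bar\zeta}\,d\bar\zeta$ under the differential of the inverse chart. This
differential converges uniformly on $\gamma$ to a fixed linear isometry. Dividing by
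$\mu_v$ and by $\ep/\mu_v$ respectively, we get
$\int_\gamma f'd\zeta=\int_\gamma g'd\zeta=0$. So the rational primitives $f,g$ exist,
and $\nu_p\ne0$ because $df$ has no simple pole. This proves (ii), and (iii) follows.
\end{proof}

We draw two algebraic consequences. Let $v$ be constant and let $p$ be one of its
nodes. If $\nu_p>0$, then $f-f(p)=\nu_p^{-1}s\,(df/ds)(1+O(s))$, and so
\begin{equation}\label{res}
\Res_p(f\,dg)=\frac{2M_p}{\nu_p}.
\end{equation}
If $\nu_p<0$, the same formula follows from $\Res_p(f\,dg)=-\Res_p(g\,df)$. By the
residue theorem, the sum $I(v):=\sum_pM_p/\nu_p$ over the nodes of $v$ vanishes at
every constant vertex. Also $\sum_vI(v)=0$, since the two ends of each edge cancel.
Therefore
\begin{equation}\label{kappa}
\kappa:=\sum_{d_v>0}\ \sum_{p\text{ node of }v}\frac{M_p}{m_p}
=\sum_{d_v<0}\ \sum_{p\text{ node of }v}\frac{M_p}{m_p}.
\end{equation}
A vertex without children contributes $|d_v|/m_\infty\geqslant1$ to one of these sums.
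Hence $\kappa\geqslant1$, and both holomorphic and antiholomorphic vertices occur.

Secondly, $|n_v|\leqslant M_v$ for every edge. If $v$ is nonconstant, this holds
because $m_\infty\leqslant|d_v|$. If $v$ is constant, one of $f,g$ takes a finite value
at $\infty$ with multiplicity $|n_v|$. Its degree is the number of its poles, which is
at most $\sum_x|n_x|$, the sum being over the children of $v$. The claim follows by
induction. Now let $\mathcal P$ be the set of edges of a path from a holomorphic vertex
to an antiholomorphic one. Along this path $\mu_v$ passes from $1$ to $\ep$, so
\eqref{shape} gives
\begin{equation}\label{path}
\log\frac1\ep-C\leqslant\sum_{v\in\mathcal P}|n_v|L_v\leqslant\sum_vM_vL_v .
\end{equation}
By \eqref{ML} this proves \eqref{scales}.

\subsection{Expansion of the Dirichlet energy}\label{s:E}
Say that $v$ has type $+$, $0$ or $-$ according as $\mu_v/\sqrt\ep$ tends to $\infty$,
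to a positive number, or to $0$. Suppose that an edge $v$ joins types $+$ and $-$. We
subdivide it by a constant vertex with centre $c_v$ and with the scale $r$ defined by
$\mu_v(r/r_v)^{n_v}=\sqrt\ep$. The new tree satisfies (T1)--(T3), so Proposition
\ref{p:shape} applies to it, and the new vertex has type $0$. The quantities \eqref{ML}
and \eqref{kappa} are unchanged. We may thus assume that no edge joins types $+$ and
$-$. By \eqref{shape}, no edge joins two vertices of type $0$.

A vertex of type $0$ is constant, and we may take $\mu_v=\sqrt\ep$ there. Up to additive
constants,
\[
U/\sqrt\ep\to h:=f+\bar g\qquad\text{in }C^1_{\rm loc}(\Sigma_v).
\]
By \eqref{shape}, its nodes with $\nu_p<0$ lead to type $+$, and those with $\nu_p>0$ to
type $-$.

Let $D_\pm$ be the union of the regions $K_v(R)$ of type $\pm$ and of the necks
$A_x(R)$ adjacent to them. We claim that
\begin{equation}\label{wrong}
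\int_{D_+}b^2\,d^2z+\int_{D_-}a^2\,d^2z\leqslant C\ep R^{-2}+o(\ep),
\end{equation}
with $C$ independent of $R$. The regions $K_v(R)$ contribute $o(\ep)$ by Proposition
\ref{p:shape}(iii). On a neck in $D_+$ the function $\vr b$ is comparable to a multiple
of a nonzero power of the radius. So the integral of $b^2$ is controlled by the values
of $(\vr b)^2$ at the two ends. These are $o(\ep)$ at an end of type $+$, and at most
$C\ep R^{-2}$ at an end of type $0$. The same argument applies to $D_-$. By \eqref{ab},
the energy on $D_\pm$ is thus $\pm\int_{D_\pm}J\,dA$, up to an error of the size
\eqref{wrong}.

For a closed curve $\Gamma$ let $\cA_\Gamma(h)=\frac12\operatorname{Im}\int_\Gamma\bar h\,dh$
be the signed area enclosed by $h(\Gamma)$. Each circle $\Gamma\subset\partial D_\pm$
bounds a region $K_v(R)$ of type $0$. We orient it as part of $\partial K_v(R)$, and use
the same names for the limits of these sets in the coordinate $\zeta$. Cap off the curve
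$U(\Gamma)$, which has length $O(\sqrt\ep)$, by a cone. Each component of $D_\pm$ then
gives a map of a sphere. For large $R$ and $k$ its degree is the sum of the $d_v$ in that
component, by (T2) and \eqref{neck}. Hence
\[
\int_{D_\pm}J\,dA=4\pi\sum_{v\text{ of type }\pm}d_v
-\ep\sum_{\Gamma\subset\partial D_\pm}\cA_\Gamma(h)+o(\ep).
\]
For $v$ of type $0$, the energy on $K_v(R)$ divided by $\ep$ converges to
\[
\int_{K_v(R)}(|f'|^2+|g'|^2)\,d^2\zeta
=\sum_{\Gamma\subset\partial K_v(R)}\big(\cA_\Gamma(f)+\cA_\Gamma(g)\big).
\]
Each $\Gamma$ runs clockwise about a node $p$. So by \eqref{res}
\[
\cA_\Gamma(h)=\cA_\Gamma(f)-\cA_\Gamma(g)-\operatorname{Im}\int_\Gamma f\,dg
=\cA_\Gamma(f)-\cA_\Gamma(g)+\frac{4\pi M_p}{\nu_p}.
\]
Adding the contributions, we obtain
\begin{align*}
\frac{E(u)-4\pi N}{\ep}
&=\sum_{\Gamma\subset\partial D_+}\Big(2\cA_\Gamma(g)+\frac{4\pi M_p}{|\nu_p|}\Big)
+\sum_{\Gamma\subset\partial D_-}\Big(2\cA_\Gamma(f)+\frac{4\pi M_p}{|\nu_p|}\Big)\\
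&\qquad+O(R^{-2})+o(1).
\end{align*}
In the first sum $g$ is regular at $p$, and in the second $f$ is. So the area terms tend
to $0$ as $R\to\infty$. Finally, sum $I(v)$ over the vertices of type $+$. The result is
$\kappa$, since constant vertices contribute nothing. It is also
$\sum_{\Gamma\subset\partial D_+}M_p/|\nu_p|$, since edges between two such vertices
cancel. In the same way the corresponding sum over $\partial D_-$ equals $\kappa$. This
proves \eqref{expE}.

\subsection{Expansion of the $\al$-energy}
Fix a large $R$ and let $T_v=[\log(Rr_v),\log(r_{v^-}/R)]$. For $t\in T_v$ let $\ell_v(t)$
be the length of the image of the circle $|z-c_v|=\exp t$. Apply the decomposition of
Section \ref{s:E} to the disc bounded by this circle. The regions of type $0$, the
integrals \eqref{wrong} and the cones all contribute $O(\ep)$. One more cone, of area
$O(\ell_v(t)^2)$, is needed over the boundary. Hence
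\[
\int_{|z-c_v|<\exp t}e\,dA=4\pi M_v+O(\ep)+O(\ell_v(t)^2).
\]
We have $\int_{T_v}\ell_v^2\,dt\leqslant C$ by \eqref{neck}, and $L_v\leqslant C|\log\ep|$
by Lemma \ref{l:poly}. Let
\[
\psi(z)=\sum_v\big|\{t\in T_v:|z-c_v|<\exp t\}\big| .
\]
Fubini's theorem gives $\int\psi e\,dA=4\pi\sum_vM_vL_v+O(1)$.

Since $\exp(-\psi)\asymp\min(\vr,1)$, the function $x=e\exp(-2\psi)$ is bounded. Thus
$|x\log x|\leqslant C\sqrt x$, that is,
\[
|e\log e-2\psi e|\leqslant C\sqrt e\,\exp\psi .
\]
The right side has bounded integral, because $\sum\varphi_i\leqslant C$. Also
$0\leqslant(1+e)\log(1+e)-e\log e\leqslant1+e$. Therefore
\[
S(u)=8\pi\sum_vM_vL_v+O(1).
\]
Together with \eqref{EaS}, \eqref{expE} and \eqref{ML}, this proves \eqref{expEa} and
completes the proof of Theorem \ref{t:exp}. \qed

\section{Proof of Theorem \ref{t:gap}}

\subsection{Compactness, and the degrees $0$ and $\pm1$}
After a reflection of the target we may assume that $d\geqslant0$. We claim that, for
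suitable $C$ and $\overline\al$, each of \eqref{hypE} and \eqref{hypEa} implies
\begin{equation}\label{low}
E(u)\leqslant4\pi(d+1).
\end{equation}
Otherwise there are $\al_k\searrow1$ and maps $u_k$ violating \eqref{low}, which satisfy
either \eqref{hypE} with a fixed $\eta$, or \eqref{hypEa} with $C=k$. Their Dirichlet
energies are bounded. No subsequence converges smoothly, as the limit would have energy
$4\pi d$. So the second alternative of Theorem \ref{t:exp} holds, with $N\geqslant d+2$
and $\kappa\geqslant1$. Then \eqref{expE} contradicts \eqref{hypE}. Since
$(2d+6)^\al2\pi=4\pi(d+3)+O(\ep)$, the relations \eqref{expEa} and \eqref{scales}
contradict \eqref{hypEa} with $C=k$. This proves the claim.

By Theorem \ref{t:exp} again, every sequence of $\al_k$-harmonic maps of degree $d$ which
satisfies \eqref{low}, with $\al_k\searrow1$, has a smoothly convergent subsequence. This
gives the bound on $\max e$, after increasing $C$. It also shows that
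$\Ea(u)\to4\pi(d+1)$ uniformly for such maps. Statements (i) and (ii) now follow from
Theorem \ref{t:lmm}.

\subsection{The limiting problem in degree two}
Let $\Rat$ be the manifold of rational maps of degree two, of real dimension $10$. Let
$\mathcal O$ be the orbit of $q(z)=z^2$ under rotations of the domain and the target. It
has dimension $5$.

\begin{proposition}\label{p:two}
The critical set of $S$ on $\Rat$ is $\mathcal O$. There is a five-dimensional submanifold
$\mathcal Z$ through $q$, transverse to $\mathcal O$, on which the Hessian of $S$ at $q$
is positive definite.
\end{proposition}

\begin{proof}
Every $\om\in\Rat$ has the form $B\circ q\circ A^{-1}$ with M\"obius maps $A,B$. The
conformal metrics of curvature one on $\Ch$ form a copy of hyperbolic space $\Hy$. We
write $g_x$ for the metric corresponding to $x\in\Hy$, and $g_o=g_{S^2}$. If
$A^*g_o=g_x$ and $B^*g_o=g_y$, then
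\[
S(\om)=S(x,y):=\int(1+e)\log(1+e)\,dA_{g_x},\qquad e=q^*g_y/g_x .
\]
If $\om$ is critical, then so is $(x,y)$.

We first show that $S(\cdot,y)$ has positive definite Hessian. As for the conformal
barycentre \cite{de}, this comes from the convexity of Busemann functions. Along a
geodesic $x(\tau)$ we have $g_x=\sech^2(t-\tau)(dt^2+d\theta^2)$ in suitable cylindrical
coordinates. Write $q^*g_y=m(dt^2+d\theta^2)$ and $\beta=2\log\cosh(t-\tau)$, so that
$e=m\exp\beta$. The integrand with respect to $dt\,d\theta$ is
$\exp(-\beta)(1+e)\log(1+e)$, and its derivative in $\beta$ is
\[
m\Big(1-\frac{\log(1+e)}e\Big).
\]
Where $m>0$ this is positive and increasing in $\beta$. Since $\beta_{\tau\tau}>0$, we get
$\partial_\tau^2S>0$. Thus $S(\cdot,y)$ has at most one critical point.

Let $\Pi\subset\Hy$ be the plane fixed by the inversion $z\mapsto1/\bar z$. Since
$q(cz)=c^2q(z)$, we may assume that $y\in\Pi$. Then $S(\cdot,y)$ is invariant under this
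inversion and under $z\mapsto-z$. These two isometries of $\Hy$ fix $o$ and have no common
nonzero fixed vector there. Hence
\begin{equation}\label{xo}
\text{for $y\in\Pi$, the unique critical point of $S(\cdot,y)$ is $o$.}
\end{equation}

It remains to study the rotationally invariant function $S(o,\cdot)$ on $\Pi$. Put
$Z=z^2$, and let $y(\tau)$ be the unit speed geodesic from $o$ towards $Z=1$. There is an
isometry $X=(X_1,X_2,X_3)$ from $(\Ch,g_{y(\tau)})$ to the unit sphere which takes $Z=\pm1$
to $(\pm1,0,0)$, and $Z=0,\infty$ to $P_\pm=(-\tanh\tau,0,\pm\sech\tau)$. Let
$r_\pm=|X-P_\pm|$. The invariance of cross-ratios gives
\[
|Z|=\frac{r_+}{r_-},\qquad\frac{|dZ|}{|Z|}=\frac{2\sech\tau}{r_+r_-}\,|dX| .
\]
Since $e=|Z|(1+|Z|)^2|dX|^2/|dZ|^2$, we find
\[
e=\tfrac14\cosh^2\!\tau\;r_+r_-(r_++r_-)^2,\qquad
r_\pm^2=2+2X_1\tanh\tau\mp2X_3\sech\tau .
\]
The cylindrical form of the metric shows that $\partial_\tau g_{y(\tau)}=2X_1g_{y(\tau)}$.
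Let $X^*=(-X_1,X_2,X_3)$. Differentiating and then changing variables by the double cover
$X\circ q$, we get
\begin{align*}
\frac d{d\tau}S(o,y(\tau))&=4\int_{S^2}X_1\big(1+\log(1+e)\big)\,dA(X)\\
&=4\int_{X_1>0}X_1\log\frac{1+e(X)}{1+e(X^*)}\,dA(X).
\end{align*}
For $\tau>0$ and $X_1>0$, both $r_+$ and $r_-$ are larger at $X$ than at $X^*$. So the
derivative is positive. The last integrand divided by $\tau$ has a positive limit as
$\tau\searrow0$. By Fatou's lemma the second derivative at $\tau=0$ is positive as well.

Thus $(o,o)$ is the only critical point of $S$ on $\Hy\times\Pi$, and the critical set in
$\Rat$ is $\mathcal O$. By \eqref{xo} the mixed second derivatives vanish at $(o,o)$, so the
Hessian on $\Hy\times\Pi$ is positive definite. Choosing $A$ and $B$ smoothly in terms of
$(x,y)$ maps a neighbourhood of $(o,o)$ into $\Rat$. The Hessian of $S$ at $q$ vanishes on
$T_q\mathcal O$. So this map is an immersion at $(o,o)$, transverse to $\mathcal O$, and we
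take $\mathcal Z$ to be its local image.
\end{proof}

\subsection{Completion of the proof}
As in \cite{lmm1}, we use a finite-dimensional reduction. By \eqref{ab},
$E(u)=4\pi\deg u+2\int b^2\,d^2z$. So the Jacobi fields along $\om\in\Rat$ are the
holomorphic sections of $\om^*TS^2$. This bundle has degree $4$, so they form a space of
real dimension $10$, which must be $T_\om\Rat$.

A map that is $C^{2,1/2}$-close to a given compact subset of $\Rat$ is uniquely of the form
$\exp_\om\xi$, with $\xi$ small and $L^2$-orthogonal to $T_\om\Rat$. By the implicit
function theorem, for small $|\ep|$ there is a unique small $\xi=\xi(\ep,\om)$ at which
$E_{1+\ep}$ is critical with respect to $\xi$. It is smooth in $(\ep,\om)$, it is equivariant
under rotations, and $\xi(0,\om)=0$. The $\al$-harmonic maps near the compact set correspond
to the critical points of
\[
2^{-\ep}E_{1+\ep}\big(\exp_\om\xi(\ep,\om)\big)=:12\pi+\ep S_\ep(\om).
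\]
Here $S_\ep(\om)$ is smooth in $(\ep,\om)$ and invariant under rotations. Since $\om$ is
critical for $E$, we have $S_0=S$.

Consequently a smooth limit of $\al$-harmonic maps of degree two is critical for $S$, and so
lies in $\mathcal O$. Hence for $\al$ close to $1$ all $\al$-harmonic maps of degree two which
satisfy \eqref{low} are close to $\mathcal O$. After rotations, they correspond to critical
points of $S_\ep$ lying in $\mathcal Z$ near $q$. By Proposition \ref{p:two} and the implicit
function theorem, $S_\ep|_{\mathcal Z}$ has only one critical point near $q$. So these maps
form a single orbit.

We finally recall how symmetric critical points are found. The embedding
$W^{1,2\al}\subset C^0$ is compact. So $\Ea$ attains its minimum on every nonempty set of maps
defined by an equivariance under a compact group of isometries and by prescribed degrees.
Averaging test fields over the group shows that the minimizer is $\al$-harmonic. Let $q_\al$
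be such a minimizer among maps of degree two with $u(cz)=c^2u(z)$ for $|c|=1$. Both $q_\al$
and the unconstrained minimizers have $4\pi+E\leqslant\Ea\leqslant\Ea(q)\to12\pi$. They
satisfy \eqref{low} and so lie in the orbit just found. This proves (iii). \qed

\section{Proof of Theorem \ref{t:optimal}}

\subsection{Construction of $\ua$}
Again let $d\geqslant0$, and identify both spheres with $\Ch$. A map with
$u(\bar z)=\overline{u(z)}$ takes the circle $\R\cup\{\infty\}$ to itself. Let $\mathcal X$ be
the set of such maps in $W^{1,2\al}$ which have degree $d$, and whose restriction to this
circle has degree $d+2$. We shall see that $\mathcal X$ is not empty. Let $\ua$ minimize $\Ea$
in $\mathcal X$. It is $\al$-harmonic, as explained above.

A rational map of degree $d$ cannot have degree $d+2$ on the circle. Hence no sequence
$u_{\al_k}$ with $\al_k\searrow1$ converges smoothly, and so $\max e(\ua)\to\infty$.

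\subsection{An upper bound for the minimum}

\begin{proposition}\label{p:ub}
For small $\ep$ we have $\Ea(\ua)\leqslant4\pi(d+3)+8\pi\ep\log\frac1\ep+C\ep$.
\end{proposition}

\begin{proof}
The function $P(z)=\tan((d+1)\arctan z)$ is rational of degree $d+1$ and vanishes at $0$. It
has $d+1$ simple poles, all on $\R\cup\{\infty\}$, and it is real and increasing between them.
Put
\[
u(z)=P(z)-\frac\ep{\bar z}.
\]
This is a smooth map of $\Ch$. It preserves orientation at the poles of $P$ and reverses it at
its remaining pole $0$, so $\deg u=d$. On $\R\cup\{\infty\}$ it is increasing between its $d+2$
poles. Hence $u\in\mathcal X$.

Since $|P|/|z|\leqslant C(1+|P|^2)$, we have
\[
1+|u|^2\geqslant(1-C\ep)\big(1+|P|^2+\ep^2|z|^{-2}\big).
\]
Therefore
\[
a=\frac{2|P'|}{1+|u|^2}\leqslant C\sqrt\la,\qquad
b=\frac{2\ep|z|^{-2}}{1+|u|^2}\leqslant(1+C\ep)\frac{2\ep}{\ep^2+|z|^2}.
\]
It follows that $\max e\leqslant C\ep^{-2}$ and $\int b^2\,d^2z\leqslant4\pi+C\ep$. Thus
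$E(u)\leqslant4\pi(d+2)+C\ep$ and
\[
S(u)\leqslant C\int_{S^2}\log(1+e)\,dA+\log(1+C\ep^{-2})\int b^2\,d^2z
\leqslant8\pi\log\frac1\ep+C .
\]
The proposition now follows from \eqref{EaS}.
\end{proof}

\subsection{Completion of the proof}
Take any sequence $\al_k\searrow1$. Along a subsequence, $u_{\al_k}$ satisfies the second
alternative of Theorem \ref{t:exp}. Comparing Proposition \ref{p:ub} with \eqref{expEa} and
\eqref{scales} gives
\[
N=d+2,\qquad\sum_vM_vL_v=\log\frac1\ep+O(1).
\]
This yields the expansion of $\Ea$. It also shows that there is exactly one antiholomorphic
vertex $v_*$, and that it has degree $-1$.

Let $\mathcal P$ be a path from a holomorphic vertex to $v_*$. The two sums in \eqref{path} now
differ by a bounded amount. Every $L_v$ tends to infinity and $|n_v|\leqslant M_v$. So
$\mathcal P$ contains all the edges, and $|n_v|=M_v$ on each. Hence $v_*$ has a single node $p$,
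and $M_p=m_p$ there. By \eqref{kappa} we have $\kappa=1$, and \eqref{expE} gives the expansion of
$E$. Since the sequence was arbitrary, both expansions hold as $\al\searrow1$.

Finally let $d\geqslant3$ and $c_0=\exp(2\pi i/d)$. Minimize $\Ea$ in degree $d$ under each of the
constraints
\[
u(cz)=c^du(z)\ \text{ for all }|c|=1,\qquad\text{and}\qquad u(c_0z)=c_0u(z).
\]
The two classes contain the rational maps $z^d$ and $z/(1+z^d)$ respectively. So the minimizers
satisfy \eqref{hypE}, \eqref{hypEa} and \eqref{low} for $\al$ close to $1$.

Suppose that they were related by isometries along a sequence $\al_k\searrow1$. A subsequence of
each converges smoothly, and the limits $\om_1,\om_2$ are related in the same way. By its
symmetry, $\om_1$ is a multiple of $z^d$. So $\om_2$ has exactly two branch points, each of
multiplicity $d$. They are permuted by the rotation $z\mapsto c_0z$, which has order at least
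three, and hence they are $0$ and $\infty$. Then $\om_2$ is a M\"obius function of $z^d$. This
contradicts $\om_2(c_0z)=c_0\om_2(z)$. \qed

\end{document}
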